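\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The critical curve of trapped Coulomb bosons]
{The critical curve of trapped bosons with repulsive Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae and Seok showed that a trapped semiclassical Bose gas with Coulomb repulsion has a sharp critical temperature and a sharp, possibly infinite, critical mass. They decided whether this mass is finite for superquadratic and for isotropic harmonic traps. For every continuous trap in their class, we prove an exact max--inf formula for the critical temperature, show that it is locally Lipschitz in the mass, and give a necessary and sufficient condition for the critical mass to be finite. A convex trap admits condensation at all temperatures if and only if its second differences are unbounded, and we compute its maximal condensation temperature up to universal factors. The exact threshold is found for all traps that are homogeneous of degree two and for convex traps with slowly varying Laplacian. In every harmonic trap the critical temperature reaches its maximum at a finite mass, so that the critical mass jumps from a finite value to infinity.
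\end{abstract}

\maketitle

\section*{Introduction}

In an ideal Bose gas the onset of condensation can be computed. The thermal cloud holds at most a certain mass, given by an explicit integral, and the remainder condenses. An interacting cloud changes the potential in which it moves, and the threshold becomes the output of a nonlinear problem. This paper determines that threshold for the semiclassical mean-field gas with Coulomb repulsion in an arbitrary continuous trap.

A state is a nonnegative measure $F$ of mass $M$ on $\R^3_x\times\R^3_p$, with spatial marginal $\rho_F$ and absolutely continuous part $F^a$. Its free energy in the trap $\Phi$ at temperature $T>0$ is
\[
\mathcal F_T(F)=\iint\Big(\frac{|p|^2}2+\Phi(x)\Big)dF
+\frac12\iint\frac{d\rho_F(x)\,d\rho_F(y)}{|x-y|}
+T\iint\big(F^a\log F^a-(1+F^a)\log(1+F^a)\big)\,dp\,dx .
\]
The singular part of the minimizer is the condensate. A minimizer without one is called normal.

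Thomas--Fermi theories of this type for charged bosons go back to Narnhofer and Thirring \cite{NT} and to Baumgartner, Narnhofer and Thirring \cite{BNT}. For a harmonic trap and a regular interaction, Deuchert and Seiringer \cite{DS} derived a semiclassical functional from the many-body problem and computed the shift of the critical temperature at weak coupling. The analogous Coulomb problem with Boltzmann entropy, in which there is no condensation, was studied by Armstrong and Serfaty \cite{AS} using maximum principles.

The closest earlier work is that of Bae and Seok \cite{BS}. They proved that $\mathcal F_T$ has a unique minimizer, and that it is normal exactly when $T\ge T_\sharp(M)$, or equivalently $M\le M_\sharp(T)$. These critical parameters come from a monotonicity argument and remain implicit. Since repulsion spreads the cloud, $M_\sharp(T)$ may be infinite. Their Theorem~1.9 decides this in two cases. The critical mass is finite if $\Phi$ grows at least like $|x|^q$ with $q>2$. For $\Phi=\omega^2|x|^2/2$ it is finite if and only if $3\omega^2>4\pi n_T$, where $n_T$ is the critical density of the free gas.

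We extend these results in three steps. The first concerns all traps. We express the effective potential, its zero set and $T_\sharp(M)$ by formulas in which the minimizer does not appear and $\Phi$ enters only through its averages. At infinite mass this gives a necessary and sufficient condition for $M_\sharp(T)<\infty$.

The second step makes the condition explicit. For convex traps, the supremum of $T_\sharp$ is comparable to the temperature at which the second differences of $\Phi$ across one Debye length equal $T$. For example, the subquadratic trap $(|x_1|+|x_2|+|x_3|)^{3/2}$ admits condensation at every temperature, while $|x|^{3/2}$ does not. We also replace the two hypotheses for finiteness in \cite[Theorem~1.9(b)]{BS} by one quadratic growth condition with the optimal constant, and we find the large-mass asymptotics of $T_\sharp$ for homogeneous traps of degree at least two.

The third step concerns harmonic traps, isotropic or not, and their slowly varying perturbations. Here the threshold is exactly $\sup\Delta\Phi=4\pi n_T$. One might expect the critical mass of a harmonic trap to diverge as this threshold is approached. In fact it stays bounded, and $T_\sharp(M)$ is constant for all large $M$.

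Several classical ideas enter the proofs. Our formula combines the duality between subharmonic envelopes and Jensen measures, see Cole and Ransford \cite{CR}, with the representation of a convex nonlinearity by its tangents, as in Kalaba \cite{Ka}. The barrier form of the criterion resembles Khas'minskii's test for stochastic completeness; see \cite{Gr}. For convex traps we use the Gouy--Chapman profile of a charged plane. Saturation at finite mass is a dead-core effect of the kind characterized by V\'azquez \cite{Va}, and strict monotonicity is proved by the sliding method \cite{BN}.

Section~1 states the results. The formula for $T_\sharp$ is proved in Section~2, and the criterion for finiteness in Section~3. Section~4 treats convex traps and Section~5 the exact thresholds. The appendix contains examples, among them two traps which show that no general criterion can depend on $\Delta\Phi$ alone.

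\section{Setting and main results}

We first recall what we need from \cite{BS} and introduce the test functions. The main theorems follow.

\subsection{The minimizer and the critical parameters}
As in \cite{BS}, a \emph{trap} is a function $\Phi\in C(\R^3)$ that tends to $+\infty$ at infinity and satisfies $\int e^{-\frac12\sqrt{\Phi_+}}\,dx<\infty$. In particular, $e^{-\beta\Phi}\in L^1\cap L^\infty$ for every $\beta>0$. For a measure or density $\sigma$, let $V_\sigma=|x|^{-1}*\sigma$, defined pointwise. Put
\[
R_T(s):=\int_{\R^3}\frac{dp}{e^{(|p|^2/2+s)/T}-1}=(2\pi T)^{3/2}\sum_{k\ge1}k^{-3/2}e^{-ks/T},\qquad s\ge0 .
\]
The critical density and the associated Debye length are
\[
n_T:=R_T(0)=(2\pi T)^{3/2}\zeta(3/2),\qquad \ell_T:=\Big(\frac{T}{2\pi n_T}\Big)^{1/2}.
\]
Thus $\ell_T$ is a constant multiple of $T^{-1/4}$. Laplacians are always taken in the sense of distributions.

\begin{prop}[{\cite[Proposition~1.4, Theorems~1.5, 1.8 and 1.9(a)]{BS}}]\label{prop-BS}
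For $T,M>0$, the functional $\mathcal F_T$ has a unique minimizer among states of mass $M$ with finite kinetic, trap and Coulomb energies. It has the form
\[
\frac{dx\,dp}{e^{(|p|^2/2+u(x))/T}-1}+\lambda\otimes\delta_{p=0},
\]
where $\lambda\ge0$ has compact support and, for some $\mu\in\R$,
\begin{equation}\label{eq-EL}
u=\Phi+V_\rho-\mu,\qquad \rho=R_T(u)\,dx+\lambda,\qquad u\ge0\ \text{ a.e.},\qquad u=0\ \ \lambda\text{-a.e.}
\end{equation}
There are $T_\sharp(M)\in(0,\infty)$ and $M_\sharp(T)\in(0,\infty]$ such that
\[
\lambda=0\iff T\ge T_\sharp(M)\iff M\le M_\sharp(T).
\]
\end{prop}

The statement in \cite{BS} uses a quasi-continuous representative of $V_\rho$, and the pointwise potential is such a representative. We write $u_{T,M}$ for the effective potential $u$. Both $T_\sharp$ and $M_\sharp$ are nondecreasing. The \emph{maximal condensation temperature} is
\[
T_\infty:=\sup_{M>0}T_\sharp(M)\in(0,\infty],\qquad\text{so that}\qquad M_\sharp(T)<\infty\iff T<T_\infty .
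\]

\subsection{Test pairs}
\begin{defi}
A test pair $(\nu,b)$ consists of a probability density $\nu\in L^1\cap L^2(\R^3)$ and a number $b\ge0$ such that
\[
g_{\nu,b}(y):=b+\frac1{|y|}-V_\nu(y)\ge0\qquad\text{for all }y\ne0 .
\]
For such a pair we set
\[
\cS_T(\nu,b):=\int_{\R^3}\inf_{s\ge0}\big\{g_{\nu,b}(y)R_T(s)+s\,\nu(y)\big\}\,dy,\qquad
D_\nu\Phi(x):=\int_{\R^3}\Phi(x+y)\nu(y)\,dy-\Phi(x).
\]
\end{defi}

Both quantities may be $+\infty$. By Newton's theorem, every radial probability density in $L^2$ forms a test pair with every $b\ge0$. Neither the class of test pairs nor $\cS_T$ depends on the trap or on the mass. We define
\begin{align*}
\tau_M(x)&:=\inf\{T>0:\ D_\nu\Phi(x)+bM<\cS_T(\nu,b)\text{ for some test pair }(\nu,b)\},\\
\tau_\infty(x)&:=\inf\{T>0:\ D_\nu\Phi(x)<\cS_T(\nu,0)\text{ for some test pair }(\nu,0)\},
\end{align*}
with $\inf\emptyset=\infty$.

\subsection{The critical temperature at fixed mass}
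\begin{theorem}\label{thm-formula}
Let $\Phi$ be any trap.
\begin{enumerate}[\rm(a)]
\item \emph{Effective potential.} For all $T,M>0$, the function $u_{T,M}$ is continuous, and
\begin{equation}\label{eq-formula}
u_{T,M}(x)=\sup\big\{\cS_T(\nu,b)-D_\nu\Phi(x)-bM\big\},
\end{equation}
where the supremum is over all test pairs with $D_\nu\Phi(x)<\infty$.
\item \emph{Contact set and critical temperature.} For all $T,M>0$,
\[
\{u_{T,M}=0\}=\{\tau_M\ge T\},\qquad T_\sharp(M)=\max_{x\in\R^3}\tau_M(x).
\]
\item \emph{Regularity of the critical curve.} The function $T_\sharp$ is locally Lipschitz on $(0,\infty)$. Moreover $T_\sharp(M_\sharp(T))=T$ for $T<T_\infty$, so $M_\sharp$ is strictly increasing on $(0,T_\infty)$.
\end{enumerate}
\end{theorem}

\subsection{Finiteness of the critical mass}
\begin{theorem}\label{thm-finite}
For every trap, $T_\infty=\sup_{x}\tau_\infty(x)$. For each $T>0$ the following are equivalent.
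\begin{enumerate}[\rm(i)]
\item $M_\sharp(T)=\infty$.
\item For every $T'>T$ and $x\in\R^3$ there is a test pair $(\nu,0)$ with $D_\nu\Phi(x)<\cS_{T'}(\nu,0)$.
\item There is $W\in C(\R^3)$ with
\[
W\le\Phi,\qquad \lim_{|x|\to\infty}W(x)=\infty,\qquad \Delta W\le4\pi R_T(\Phi-W).
\]
\end{enumerate}
\end{theorem}

For convex traps the criterion reduces to second differences. Set
\[
\Lambda_\Phi(r):=\sup_{x\in\R^3,\ |h|\le r}|\Phi(x+h)+\Phi(x-h)-2\Phi(x)|,\qquad
\Theta_\Phi:=\inf\{T>0:\Lambda_\Phi(\ell_T)\le T\}.
\]

\begin{theorem}\label{thm-convex}
Every trap satisfies $T_\infty\le8\Theta_\Phi$. Every convex trap satisfies
\[
\tfrac1{19}\,\Theta_\Phi\le T_\infty\le8\,\Theta_\Phi .
\]
In particular, a convex trap has $M_\sharp(T)<\infty$ for all $T>0$ if and only if $\Lambda_\Phi(1)=\infty$.
\end{theorem}

We do not claim that the numerical constants are optimal. The lower bound fails without convexity; see Lemma~\ref{lem-twins}.

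\subsection{Exact thresholds and harmonic traps}
Let $\sigma_\Phi$ be the equilibrium measure of $\Phi$, that is, the probability measure minimizing $\int(\Phi+\frac12V_\sigma)\,d\sigma$. By Frostman's theorem \cite[Chapter~2]{Se}, it has compact support. It is the only probability measure of finite energy for which, with some constant $c$, one has $\Phi+V_\sigma\ge c$ quasi-everywhere, with equality quasi-everywhere on the support. Let $m_\Phi\in(0,\infty]$ be the $L^\infty$ norm of its density, with $m_\Phi=\infty$ if it has no bounded density.

\begin{theorem}\label{thm-exact}
Let $\Phi$ be a trap.
\begin{enumerate}[\rm(a)]
\item \emph{Optimal growth condition.} If $\Delta\Phi\le4\pi n_T$, then $M_\sharp(T)=\infty$. If there is a positive definite matrix $A$ with
\[
\liminf_{|x|\to\infty}\frac{\Phi(x)}{\frac12x\cdot Ax}\ge1\qquad\text{and}\qquad \tr A>4\pi n_T,
\]
then $M_\sharp(T)<\infty$.
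\item \emph{Homogeneous traps.} If $\Phi$ is positively homogeneous of degree $q\ge2$, then
\[
\sup_{M>0}M^{-\frac{q-2}{q+1}}\,n_{T_\sharp(M)}=\lim_{M\to\infty}M^{-\frac{q-2}{q+1}}\,n_{T_\sharp(M)}=m_\Phi .
\]
For $q=2$ it follows that $M_\sharp(T)<\infty$ if and only if $n_T<m_\Phi$. For $q>2$ and $m_\Phi<\infty$ it follows that $M_\sharp(T)\sim(n_T/m_\Phi)^{(q+1)/(q-2)}$ as $T\to\infty$.
\item \emph{Slowly varying Laplacian.} Let $\Phi$ be convex, with $\Delta\Phi=4\pi f$ and $f\in C^2(\R^3)$ bounded. Define $T_*$ by $n_{T_*}=\sup f$, and assume $\sup\|D^2f\|\le10^{-4}\,n_{T_*}\ell_{T_*}^{-2}$. Then
\[
M_\sharp(T)<\infty\iff\sup\Delta\Phi>4\pi n_T .
\]
If $f$ attains its supremum, then $T_\sharp(M)=T_*$ for all sufficiently large $M$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-harmonic}
Let $\Phi(x)=\frac12x\cdot Ax$ with $A$ positive definite, and define $T_A$ by $4\pi n_{T_A}=\tr A$. There is $M_*\in(0,\infty)$ such that $T_\sharp$ is strictly increasing on $(0,M_*]$ and equal to $T_A$ on $[M_*,\infty)$. Consequently
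\[
\lim_{T\uparrow T_A}M_\sharp(T)=M_*<\infty,\qquad M_\sharp(T)=\infty\quad\text{for }T\ge T_A .
\]
Moreover, $u_{T,M}$ and its zero set are convex for all $T,M>0$.
\end{theorem}

\begin{remark}
For an isotropic trap at $T=T_A$, the proof of \cite[Proposition~4.7]{BS} seeks normal states of arbitrarily large mass with $u>0$. It appeals to continuous dependence for an ordinary differential equation at $u=0$, where $R_T$ is not Lipschitz. This step fails, since by Theorems~\ref{thm-formula}(b) and~\ref{thm-harmonic} the function $u_{T_A,M}$ has a zero whenever $M\ge M_*$. The conclusion $M_\sharp(T_A)=\infty$ is nevertheless correct, by Theorem~\ref{thm-exact}(a). The results quoted in Proposition~\ref{prop-BS} do not depend on that step.
\end{remark}

\section{Duality and the critical temperature}

We first show that the effective potential is continuous. An identity then bounds it from below by every test pair, and Green functions of Schr\"odinger operators supply pairs for which the bound is nearly attained. Translates of traps are traps, so statements about a point $x$ need only be proved for $x=0$.

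\subsection{Preliminaries}
The function $R_T$ is continuous, convex and strictly decreasing on $[0,\infty)$. Its series gives
\begin{equation}\label{eq-R}
\frac{n_T}{\zeta(3/2)}e^{-s/T}\le R_T(s)\le n_Te^{-s/T},\qquad R_{\theta T}(\theta s)=\theta^{3/2}R_T(s),
\end{equation}
and $0<-R_T'(s)\le C_{T,\e}e^{-s/T}$ for $s\ge\e>0$. For $T'>T$ there is $\e=\e(T,T')>0$ with
\begin{equation}\label{eq-shift}
R_{T'}(s+\e)\ge R_T(s)\qquad\text{for all }s\ge0 .
\end{equation}
Indeed, for large $s$ this holds with $\e=1$ by \eqref{eq-R}. On a bounded interval it follows from $R_{T'}>R_T$ and uniform continuity. The scaling in \eqref{eq-R} also yields
\begin{equation}\label{eq-Sscale}
\theta\,\cS_T\le\cS_{\theta T}\le\theta^{3/2}\cS_T,\qquad\theta\ge1 .
\end{equation}
If $f\in L^1\cap L^2$, then $V_f$ is continuous, vanishes at infinity, and satisfies $\|V_f\|_\infty\le C(\|f\|_1+\|f\|_2)$, because $|x|^{-1}\in L^2+L^4$.

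\begin{lemma}\label{lem-cont}
In \eqref{eq-EL}, $V_\rho$ is continuous and vanishes at infinity. Moreover, $u\ge0$ everywhere and $u=0$ on $\supp\lambda$.
\end{lemma}
\begin{proof}
At each point, the superharmonic function $V_\rho$ is the limit of its averages over small balls. Hence $u\ge0$ everywhere. By lower semicontinuity the set $\{u>0\}$ is open. It is $\lambda$-null, so $u=0$ on $\supp\lambda$. Therefore $V_\lambda=\mu-\Phi-V_{R_T(u)}$ on $\supp\lambda$, and the right-hand side is continuous since $R_T(u)\in L^1\cap L^\infty$. The Evans--Vasilesco principle \cite[Theorem~1.7]{La} states that a Newtonian potential which is finite and continuous on the compact support of its measure is continuous everywhere. It applies to $V_\lambda$, which also vanishes at infinity.
\end{proof}

Write $\cL_Tv:=\Delta v+4\pi R_T(v)$, so that $\cL_Tu_{T,M}=\Delta\Phi-4\pi\lambda$.

\begin{lemma}[Comparison]\label{lem-comp}
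Let $B$ be a ball and let $v_1,v_2\in C(\overline B)$ be nonnegative. If $\cL_Tv_1\ge\cL_Tv_2$ in $B$ and $v_1\le v_2$ on $\partial B$, then $v_1\le v_2$ in $B$.
\end{lemma}
\begin{proof}
Since $R_T$ decreases, $v_1-v_2$ is subharmonic on the open set where it is positive. It vanishes on the boundary of this set, which is therefore empty.
\end{proof}

\subsection{Construction of test pairs}
Let $\sigma\ge0$ be a measure of mass $M$ with bounded potential, and let $v=\Phi+V_\sigma-\mu$ with $\mu\in\R$. For any test pair, Fubini's theorem gives $\int g_{\nu,b}\,d\sigma=bM+V_\sigma(0)-\int V_\sigma\nu$. If $D_\nu\Phi(0)<\infty$, we obtain
\begin{equation}\label{eq-identity}
\int g_{\nu,b}\,d\sigma+\int v\,\nu\,dy=v(0)+D_\nu\Phi(0)+bM .
\end{equation}
By convexity, the infimum in the definition of $\cS_T$ is attained at a given $s>0$ whenever $\nu(y)=-R_T'(s)\,g_{\nu,b}(y)$. The next lemma produces pairs with this property.

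\begin{lemma}\label{lem-green}
Let $a$ be measurable, with $0<a\le Ce^{-\beta\Phi}$ for some $C,\beta>0$. Then there is a test pair with $\nu=a\,g_{\nu,b}$ and $D_\nu\Phi(0)<\infty$.
\end{lemma}
\begin{proof}
Since $\sqrt a\in L^2\cap L^\infty$, the operator $Kf=\sqrt a\,V_{\sqrt af}$ is bounded on $L^2$. It is nonnegative because the Coulomb kernel is positive definite. Let $h_0(y)=|y|^{-1}$ and $h_1(y)=1$. Then $\sqrt a\,h_i\in L^2$, and we may define
\[
f_i:=(1+K)^{-1}(\sqrt a\,h_i),\qquad g_i:=h_i-V_{\sqrt af_i}.
\]
It follows that $\sqrt a\,g_i=f_i$. Hence $ag_i\in L^1\cap L^2$ and $g_i=h_i-V_{ag_i}$.

The function $g_0$ is positive near the origin. On the open set $\{g_i<0\}$ we therefore have $\Delta g_i=4\pi ag_i\le0$. At infinity, $g_0\to0$ and $g_1\to1$. The minimum principle gives $g_i\ge0$, and then $\int ag_1>0$. Averaging $g_0\ge0$ over $\partial B_r$ gives $\int\min\{1,r/|y|\}\,ag_0\,dy\le1$. Letting $r\to\infty$, we find $\int ag_0\le1$.

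We can thus choose $b\ge0$ such that $\nu:=a(g_0+bg_1)$ has integral one. Then $g_{\nu,b}=g_0+bg_1\ge0$. Finally, $\nu\le a\,(b+|y|^{-1})$ implies $\int|\Phi|\nu<\infty$.
\end{proof}

\subsection{The formula for the effective potential}
\begin{proof}[Proof of Theorem~\ref{thm-formula}(a)]
Continuity was proved in Lemma~\ref{lem-cont}. Let $u=u_{T,M}$, take a test pair with $D_\nu\Phi(0)<\infty$, and write $g=g_{\nu,b}$. By \eqref{eq-identity} with $\sigma=\rho$,
\begin{equation}\label{eq-gap}
u(0)+D_\nu\Phi(0)+bM=\int\big(gR_T(u)+u\nu\big)\,dy+\int g\,d\lambda\ge\cS_T(\nu,b).
\end{equation}
Hence $u(0)$ is at least the supremum in \eqref{eq-formula}.

If $u(0)=0$, the reverse inequality follows by taking $b=0$ and $\nu$ uniform on a small ball, since $\cS_T\ge0$ and $\Phi$ is continuous.

Suppose now that $u(0)>0$, and fix $0<\e<u(0)$. The set $O=\{u<\e\}$ is bounded and open, contains $\supp\lambda$, and does not contain the origin. For $k>0$, apply Lemma~\ref{lem-green} with $a=k$ on $O$ and $a=-R_T'(u)$ elsewhere. Outside $O$, the infimum defining $\cS_T$ is attained at $s=u(y)$. Also $\int_Og=k^{-1}\int_O\nu\le k^{-1}$. The gap in the inequality \eqref{eq-gap} is therefore at most
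\[
\int_O\big(gR_T(u)+u\nu\big)\,dy+\int g\,d\lambda\le\frac{n_T}k+\e+\int g\,d\lambda .
\]
Choose $r>0$, independent of $k$, with $B_r(y)\subset O$ for all $y\in\supp\lambda$. Since $g$ is nonnegative and subharmonic in $O$, we have $g\le(k|B_r|)^{-1}$ on $\supp\lambda$. Let $k\to\infty$ and then $\e\downarrow0$.
\end{proof}

By \eqref{eq-formula} and \eqref{eq-Sscale}, $u_{T,M}$ is nondecreasing in $T$ and nonincreasing in $M$.

\begin{lemma}[Trial densities]\label{lem-trial}
Let $\sigma\ge0$ be a bounded density of mass $M$. Suppose that $v=\Phi+V_\sigma-\mu\ge0$ for some $\mu\in\R$, and that $\sigma\le R_T(v)$ a.e. Then $u_{T',M}\ge\e(T,T')$ for every $T'>T$, and $T_\sharp(M)\le T$.
\end{lemma}
\begin{proof}
Let $\e=\e(T,T')$ and apply Lemma~\ref{lem-green} with $a=-R_{T'}'(v+\e)$. By \eqref{eq-shift} and \eqref{eq-identity},
\[
\cS_{T'}(\nu,b)=\int\big(g_{\nu,b}R_{T'}(v+\e)+(v+\e)\nu\big)\,dy\ge v(0)+D_\nu\Phi(0)+bM+\e .
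\]
Thus $u_{T',M}(0)\ge\e$, and by translation the same holds at every point. The minimizer at $(T',M)$ is then normal for every $T'>T$.
\end{proof}

\subsection{The critical curve}
\begin{proof}[Proof of Theorem~\ref{thm-formula}(b) and (c)]
By part (a), $u_{T,M}(x)>0$ exactly when $T$ belongs to the set that defines $\tau_M(x)$. By \eqref{eq-Sscale}, this set is the open interval $(\tau_M(x),\infty)$. This identifies the contact set.

Lemma~\ref{lem-trial}, applied to the density of the minimizer at temperature $T_\sharp(M)$, shows that $\{\tau_M\ge T\}$ is empty for $T>T_\sharp(M)$. For $T<T_\sharp(M)$ these sets are compact and nested, and they are nonempty because they contain $\supp\lambda$. They have a common point, which proves (b).

For (c), let $M$ range over a compact subset of $(0,\infty)$. All constants below are uniform in $M$. Put $T=T_\sharp(M)$, which also stays in a compact set, and let $u=u_{T,M}$ and $\rho=R_T(u)$. Then $V_\rho\le C$, and $\min u=0$ by (b). Hence $|u-\Phi|\le C$.

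Choose $L\ge1$ with $u\ge1$ outside $B_L$, and let $\eta$ be the uniform probability density on $B_{2L}\setminus B_L$. Then $\eta\le C_1R_T(u)$. By Newton's theorem, $0\le V_\eta\le V_\eta(0)\le1$, and $V_\eta$ is constant on $B_L$. For $0<t\le1$ set
\[
\sigma=\rho+t\eta,\qquad v=u+t\big(V_\eta-V_\eta(0)\big),\qquad T'=(1+C_1t)^{2/3}T .
\]
Then $0\le v\le u$, and \eqref{eq-R} gives $\sigma\le(1+C_1t)R_T(u)\le R_{T'}(v)$. By Lemma~\ref{lem-trial},
\[
T_\sharp(M)\le T_\sharp(M+t)\le(1+C_1t)^{2/3}\,T_\sharp(M),
\]
which is the Lipschitz bound. Finally, if $T<T_\infty$, then $T_\sharp(M_\sharp(T))\le T<T_\sharp(M')$ for all $M'>M_\sharp(T)$. Continuity gives $T_\sharp(M_\sharp(T))=T$.
\end{proof}

\section{Finiteness of the critical mass}

In this section we let $M\to\infty$ in the normal phase, first in the effective potential and then in the optimal test pair.

\subsection{The limit of infinite mass}
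\begin{lemma}\label{lem-limit}
Let $T_\infty\le T<\infty$. As $M\to\infty$, $u_{T,M}$ decreases locally uniformly to a continuous function $u_{T,\infty}\ge0$. The function $W_T:=\Phi-u_{T,\infty}$ tends to $+\infty$ at infinity and satisfies $\Delta W_T=4\pi R_T(\Phi-W_T)$.
\end{lemma}
\begin{proof}
The functions $w_M:=\Phi-u_{T,M}=\mu_M-V_{\rho_M}$ increase with $M$ and are bounded above by $\Phi$. They satisfy $\Delta w_M=4\pi R_T(\Phi-w_M)\in[0,4\pi n_T]$. Interior gradient estimates give locally uniform convergence, and the equation passes to the limit. Since $u_{T,M}\ge(\Phi-\mu_M)_+$, we have $M\le\int R_T((\Phi-\mu_M)_+)\,dx$. This forces $\mu_M\to\infty$. Finally, $\liminf_{|x|\to\infty}W_T\ge\mu_M$ for every $M$.
\end{proof}

\begin{lemma}\label{lem-attain}
Let $T>T_\infty$ and $x\in\R^3$. There is a test pair $(\nu,0)$ with $D_\nu\Phi(x)<\infty$ and
\[
0<u_{T,\infty}(x)\le\cS_T(\nu,0)-D_\nu\Phi(x).
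\]
\end{lemma}
\begin{proof}
We may assume $x=0$ and, after adding a constant, $\Phi\ge0$. Write $u_M=u_{T,M}$. Lemma~\ref{lem-trial}, applied to the minimizers at temperature $T_\infty$, gives $u_M\ge\e:=\e(T_\infty,T)$ for all $M$. In particular $u_{T,\infty}\ge\e$.

Let $(\nu_M,b_M)$ be given by Lemma~\ref{lem-green} with $a=-R_T'(u_M)$, and put $g_M=g_{\nu_M,b_M}$. Since $\lambda=0$, equality holds in \eqref{eq-gap}:
\begin{equation}\label{eq-opt}
u_M(0)+b_MM+\int\Phi\nu_M\,dy-\Phi(0)=\cS_T(\nu_M,b_M).
\end{equation}
Choose $s=\Phi(y)/2$ in the definition of $\cS_T$ and use $g_M\le b_M+|y|^{-1}$. This bounds the right-hand side by $\frac12\int\Phi\nu_M+C(1+b_M)$, with $C$ independent of $M$. Hence
\[
\frac12\int\Phi\nu_M\,dy+(M-C)\,b_M\le C+\Phi(0).
\]
So $b_M\to0$, and the densities $\nu_M$ are tight as $M\to\infty$. For large $M$ we also have $\nu_M\le|R_T'(\e)|(1+|y|^{-1})$, so they are bounded in $L^2$.

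Along a sequence $M\to\infty$, they converge weakly in $L^2$ to a probability density $\nu$ with $\int\Phi\nu<\infty$. The Coulomb kernel is locally square integrable and vanishes at infinity, so $V_{\nu_M}\to V_\nu$ pointwise. Thus $g_M\to g_{\nu,0}$ pointwise, and $(\nu,0)$ is a test pair. It follows that $\nu_M=-R_T'(u_M)g_M$ converges a.e., necessarily to $\nu$.

The function $\psi(g,n)=\inf_{s\ge0}\{gR_T(s)+sn\}$ is upper semicontinuous on $[0,\infty)^2$. The choice $s=\Phi(y)$ gives, for large $M$, the integrable lower bound
\[
\Phi\nu_M-\psi(g_M,\nu_M)\ge-(1+|y|^{-1})R_T(\Phi).
\]
Fatou's lemma and \eqref{eq-opt} now yield $\int\Phi\nu-\cS_T(\nu,0)\le\Phi(0)-u_{T,\infty}(0)$.
\end{proof}

\subsection{Proof of the criterion}
\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Since $\tau_M\le\tau_\infty$, Theorem~\ref{thm-formula}(b) gives $T_\infty\le\sup\tau_\infty$. Lemma~\ref{lem-attain} gives the opposite inequality. By \eqref{eq-Sscale}, (ii) says that $\sup\tau_\infty\le T$, so it is equivalent to (i). Lemma~\ref{lem-limit} shows that (i) implies (iii).

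Assume (iii), and fix $T'>T$ and $M>0$. By \eqref{eq-shift}, the function $v=\Phi-W+\e(T,T')$ satisfies
\[
\cL_{T'}v\ge\Delta\Phi\ge\cL_{T'}u_{T',M}.
\]
Since $W\to\infty$ while $\Phi-u_{T',M}$ is bounded, $v\le u_{T',M}$ on all large spheres. Lemma~\ref{lem-comp} gives $u_{T',M}\ge v>0$, and hence $T_\sharp(M)\le T'$. As $T'$ and $M$ were arbitrary, $T_\infty\le T$.
\end{proof}

\section{Convex traps}

The upper bound in Theorem~\ref{thm-convex} is obtained by smoothing the trap. For the lower bound, we show that $W_T$ stays close to the maximum of any two affine minorants of $\Phi$ with sufficiently different slopes. Since $\Delta W_T$ is bounded, this limits the difference of the slopes at nearby points.

\subsection{A Jensen inequality and a planar barrier}
\begin{lemma}\label{lem-jensen}
Let $k\in\{1,2\}$, and let $(\nu,0)$ be a test pair with $\int|y|^k\nu<\infty$. Let $Z$ be convex, with $|Z|\le C(1+|y|)^k$ and $\Delta Z\ge4\pi f$ for a continuous $f\ge0$. Then
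\[
\int g_{\nu,0}\,f\,dy\le\int Z\nu\,dy-Z(0).
\]
\end{lemma}
\begin{proof}
By mollification and Fatou's lemma, we may assume that $Z$ is smooth. Convexity gives $|\nabla Z|\le C(1+|y|)^{k-1}$. The mean of $g=g_{\nu,0}\ge0$ over $\partial B_r$ equals $\int(r^{-1}-|y|^{-1})_+\nu\,dy$, which is at most $r^{-1}\int_{|y|>r}\nu$. Therefore
\[
L^{k-2}\int_{B_{2L}\setminus B_L}g\,dy\le6\pi L^k\int_{|y|>L}\nu\,dy\longrightarrow0\qquad\text{as }L\to\infty .
\]
Let $\chi_L=\chi(\cdot/L)$, where $\chi\in C_c^\infty(B_2)$, $0\le\chi\le1$ and $\chi=1$ on $B_1$. Test the equation $\Delta g=4\pi(\nu-\delta_0)$ with $\chi_LZ$. The terms containing derivatives of $\chi_L$ are bounded by a multiple of the preceding expression. Thus $\int\chi_Lgf\le\int\chi_LZ\nu-Z(0)+o(1)$, and we let $L\to\infty$.
\end{proof}

\begin{lemma}[Planar barrier]\label{lem-plane}
Let $\Phi$ be a convex trap and let $T_\infty\le T<\infty$. Let $P_1,P_2\le\Phi$ be affine functions with $J:=|\nabla P_1-\nabla P_2|>4T/\ell_T$, and let $d$ be the distance to the plane $\{P_1=P_2\}$. Then
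\[
W_T\ge\max\{P_1,P_2\}-2T\log(1+d/\ell_T)\qquad\text{in }\R^3 .
\]
\end{lemma}
\begin{proof}
Since $W_T\ge W_{T'}$ for $T'>T$, it suffices to treat $T>T_\infty$. We prove the inequality at the origin. Put $s=2T\log(1+d/\ell_T)$ and
\[
Z:=\max\{P_1,P_2\}-s=\tfrac12(P_1+P_2)+\varphi(d),\qquad\varphi(t):=\tfrac12Jt-2T\log(1+t/\ell_T).
\]
By the assumption on $J$, the function $\varphi$ is increasing and convex on $[0,\infty)$. Hence $Z$ is convex and Lipschitz, and \eqref{eq-R} gives
\[
\Delta Z\ge\varphi''(d)=\frac{2T}{\ell_T^2}\Big(1+\frac d{\ell_T}\Big)^{-2}=4\pi n_Te^{-s/T}\ge4\pi R_T(s).
\]
Take $\nu$ from Lemma~\ref{lem-attain}. A convex trap grows at least linearly, so $\int|y|\nu<\infty$. By Lemma~\ref{lem-jensen} and $s\le\Phi-Z$,
\[
\cS_T(\nu,0)\le\int\big(g_{\nu,0}R_T(s)+s\nu\big)\,dy\le\int\Phi\nu\,dy-Z(0).
\]
Therefore $u_{T,\infty}(0)\le\Phi(0)-Z(0)$, that is, $W_T(0)\ge Z(0)$.
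\end{proof}

\subsection{Proof of the two-sided bound}
\begin{proof}[Proof of Theorem~\ref{thm-convex}]
Let $T>8\Theta_\Phi$ and write $\ell=\ell_T$. Since $\ell_T$ decreases with $T$, we have $\Lambda:=\Lambda_\Phi(\ell)\le T/8$. Let $\nu$ be uniform on $B_\ell$. Then
\[
g:=g_{\nu,0}=\Big(\frac1{|y|}-\frac3{2\ell}+\frac{|y|^2}{2\ell^3}\Big)\mathbf 1_{B_\ell},\qquad\int g\,dy=\frac{2\pi\ell^2}5 .
\]
Set $W=\frac5{2\pi\ell^2}\,g*\Phi-\frac\Lambda2$. Since $g$ and $\nu$ are even, $0\le\Phi-W\le\Lambda$ and
\[
\Delta W=\frac{10}{\ell^2}(\nu*\Phi-\Phi)\le\frac{5\Lambda}{\ell^2}\le4\pi\cdot\frac5{16}\,n_T .
\]
On the other hand, $R_T(\Phi-W)\ge e^{-1/8}n_T/\zeta(3/2)>\frac5{16}n_T$. Theorem~\ref{thm-finite} gives $T_\infty\le T$. Hence $T_\infty\le8\Theta_\Phi$.

Now let $\Phi$ be convex, assume $T:=T_\infty<\infty$, and again write $\ell=\ell_T$. Fix $x$ and $|h|\le\ell$. Let $P_\pm$ be supporting affine functions of $\Phi$ at $x_\pm=x\pm h$, and let $J=|\nabla P_+-\nabla P_-|$. From $P_\pm(x)\le\Phi(x)$ we get
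\[
0\le\Phi(x_+)+\Phi(x_-)-2\Phi(x)\le J\ell .
\]
We claim that $J\ell\le19T$. To prove this, we may assume $J\ell>4T$.

The plane $\{P_+=P_-\}$ meets the segment $[x_-,x_+]$. One endpoint, say $x_+$, is therefore at distance $t_0\le\ell$ from it. On the sphere $S=\partial B_{3\ell}(x_+)$, the signed distance to the plane is uniformly distributed on an interval of length $6\ell$. The mean of $(P_--P_+)_+$ over $S$ is thus $J(3\ell-t_0)^2/(12\ell)\ge J\ell/3$. Since $d\le4\ell$ on $S$, Lemma~\ref{lem-plane} shows that the mean of $W_T-P_+$ over $S$ is at least $J\ell/3-2T\log5$.

On the other hand, $(W_T-P_+)(x_+)\le0$ and $\Delta W_T\le4\pi n_T=2T/\ell^2$. The same mean is therefore at most $\frac16(3\ell)^2\cdot2T/\ell^2=3T$. It follows that $J\ell\le(9+6\log5)T<19T$, as claimed.

We conclude that $\Lambda_\Phi(\ell_{19T})\le\Lambda_\Phi(\ell_T)\le19T$, so $\Theta_\Phi\le19T_\infty$. Finally, $\Lambda_\Phi(2r)\le4\Lambda_\Phi(r)$, so $\Theta_\Phi<\infty$ if and only if $\Lambda_\Phi(1)<\infty$.
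\end{proof}

\section{Exact thresholds and saturation at finite mass}

We prove the three parts of Theorem~\ref{thm-exact} in turn, and then specialize to harmonic traps.

\subsection{Quadratic growth and homogeneous traps}
\begin{proof}[Proof of Theorem~\ref{thm-exact}(a)]
For the first assertion, take $W=\Phi$ in Theorem~\ref{thm-finite}(iii).

For the second, choose $T'>T$ and $0<\theta<1$ with $\theta\tr A\ge4\pi n_{T'}$, and put $Z=\frac\theta2x\cdot Ax$. The function $\Phi-Z$ tends to infinity, so it attains its minimum at some point $x_0$. If $(\nu,0)$ is a test pair with $D_\nu\Phi(x_0)<\infty$, then $\nu$ has a finite second moment. Lemma~\ref{lem-jensen} gives
\[
D_\nu\Phi(x_0)\ge D_\nu Z(x_0)\ge n_{T'}\int g_{\nu,0}\,dy\ge\cS_{T'}(\nu,0),
\]
where the last step is the choice $s=0$. Thus condition (ii) of Theorem~\ref{thm-finite} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exact}(b)]
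Put $L=M^{1/(q+1)}$. If $m_\Phi<\infty$, the density $\sigma(x)=L^{q-2}\sigma_\Phi(x/L)$ has mass $M$. With Frostman's constant $c$,
\[
v(x):=\Phi(x)+V_\sigma(x)-L^qc=L^q\,(\Phi+V_{\sigma_\Phi}-c)(x/L)
\]
is nonnegative and vanishes $\sigma$-a.e. If $T$ is defined by $n_T=L^{q-2}m_\Phi$, then $\sigma\le R_T(v)$. Lemma~\ref{lem-trial} gives $n_{T_\sharp(M)}\le L^{q-2}m_\Phi$.

Conversely, let $M_j=L_j^{q+1}\to\infty$ and $T_j=T_\sharp(M_j)$, and suppose that $\kappa_j:=L_j^{2-q}n_{T_j}\to\kappa<\infty$. We must show that $m_\Phi\le\kappa$. Since $T_j\le CL_j^{2(q-2)/3}$, we have $\theta_j:=T_jL_j^{-q}\to0$. Let $\rho_j$ and $u_j$ belong to the minimizer at $(T_j,M_j)$, and set
\[
\sigma_j(y)=L_j^{2-q}\rho_j(L_jy),\qquad v_j(y)=L_j^{-q}u_j(L_jy)=\Phi(y)+V_{\sigma_j}(y)-c_j .
\]
Then $\sigma_j$ is a probability density with $\sigma_j\le\kappa_je^{-v_j/\theta_j}$, and $\min v_j=0$ by Theorem~\ref{thm-formula}(b). Hence $V_{\sigma_j}$ and $c_j$ are uniformly bounded, and $\sigma_j\le Ce^{-\Phi}$ for large $j$.

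Along a subsequence, $c_j\to c'$ and $\sigma_j$ converges weakly-* in $L^\infty$ to a probability density $\sigma\le\kappa$. Then $v_j\to v:=\Phi+V_\sigma-c'\ge0$ pointwise. On the open set $\{v>0\}$ we have $\sigma_j\to0$, so $v=0$ on $\supp\sigma$. By Frostman's theorem $\sigma=\sigma_\Phi$, and therefore $m_\Phi\le\kappa$.

The statement for $q=2$ is immediate. The one for $q>2$ follows by inserting $M=M_\sharp(T)$, which tends to infinity with $T$, and using Theorem~\ref{thm-formula}(c).
\end{proof}

\subsection{Contact at finite mass}
The square-root singularity of $R_T$ now becomes important. We use it in the form
\begin{equation}\label{eq-sqrt}
n_T-R_T(s)\ge\frac{n_T}6\sqrt{s/T},\qquad0\le s\le7T .
\end{equation}
To verify this, let $t=s/T>0$ and keep only the terms with $k\ge1/t$ in the series for $n_T-R_T(s)$. We have $\sum_{k\ge1/t}k^{-3/2}\ge2(1+1/t)^{-1/2}\ge\sqrt{t/2}$, and $(1-e^{-1})/(\sqrt2\,\zeta(3/2))>1/6$.

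\begin{lemma}\label{lem-core}
Let $\Phi$ be a convex trap and $T>0$. Suppose that, for some $x_0$,
\[
\Delta\Phi\ge4\pi n_T\Big(1-\frac{|x-x_0|^2}{4000\,\ell_T^2}\Big)\qquad\text{in }B_{44\ell_T}(x_0).
\]
Then $T_\sharp(M)\ge T$ for all sufficiently large $M$.
\end{lemma}
\begin{proof}
The claim is clear if $T<T_\infty$, so let $T\ge T_\infty$. Take $x_0=0$ and write $\ell=\ell_T$. In $B_{44\ell}$ we have $\Delta\Phi\ge2\pi n_T=T/\ell^2$.

We first bound $u_{T,\infty}$. Fix $|x|\le18\ell$, and let $P_1$ be a supporting affine function of $\Phi$ at $x$. The mean of $\Phi-P_1$ over $\partial B_{25\ell}(x)$ is at least $625T/6$. Choose $x'$ on this sphere with $(\Phi-P_1)(x')\ge625T/6$, and let $P_2$ support $\Phi$ at $x'$. Then
\[
(P_2-P_1)(x)\le0,\qquad(P_2-P_1)(x')\ge625T/6 .
\]
Hence $|\nabla P_2-\nabla P_1|\ge25T/(6\ell)>4T/\ell$, and the plane $\{P_1=P_2\}$ passes within $25\ell$ of $x$. Lemma~\ref{lem-plane} yields $u_{T,\infty}(x)\le2T\log26<7T$. By Lemma~\ref{lem-limit}, $u_{T,M}\le7T$ on $\overline B_{18\ell}$ for all large $M$.

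Now let
\[
v(x):=\frac{T|x|^4}{120^2\,\ell^4},\qquad B:=\{v<7T\}\subset B_{18\ell}.
\]
In $B$, inequality \eqref{eq-sqrt} gives
\[
\cL_Tv\le4\pi n_T\Big(\frac{|x|^2}{1440\,\ell^2}+1-\frac{|x|^2}{720\,\ell^2}\Big)\le\Delta\Phi=\cL_Tu_{T,M}.
\]
Lemma~\ref{lem-comp} shows that $u_{T,M}\le v$ in $B$ for large $M$. Thus $u_{T,M}(0)=0$, and Theorem~\ref{thm-formula}(b) gives $T_\sharp(M)\ge T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exact}(c)]
Part (a) gives $T_\infty\le T_*$. Let $\kappa=\sup\|D^2f\|$. For all $x_0$ and $y$,
\[
f(x_0+y)\ge2f(x_0)-f(x_0-y)-\kappa|y|^2\ge2f(x_0)-n_{T_*}-\kappa|y|^2 .
\]
If $T<T_*$ is close to $T_*$, then $\kappa\le n_T/(4000\,\ell_T^2)$, and we can choose $x_0$ with $2f(x_0)-n_{T_*}\ge n_T$. Lemma~\ref{lem-core} gives $T_\infty\ge T$. Hence $T_\infty=T_*$, which is the stated equivalence. If $f$ attains its supremum at $x_0$, the same argument applies with $T=T_*$.
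\end{proof}

\subsection{The phase diagram of a harmonic trap}
\begin{proof}[Proof of Theorem~\ref{thm-harmonic}]
Theorem~\ref{thm-exact}(c), with $f$ constant, shows that $T_\sharp(M)=T_A=T_\infty$ for large $M$. For $M\le M_\sharp(T_A/2)$ we have $T_\sharp(M)\le T_A/2$. By continuity there is a smallest $M_*>0$ with $T_\sharp(M_*)=T_A$.

Suppose that $T_\sharp(M_1)=T_\sharp(M_2)=T$ with $M_1<M_2$. We show that $T=T_A$. The functions $u_i=u_{T,M_i}$ satisfy $\cL_Tu_i=\tr A$ and $u_1\ge u_2$. Their difference is therefore nonnegative and subharmonic. It is not identically zero, because the masses differ. By the maximum principle, its limit $\mu_2-\mu_1$ at infinity is positive.

By Theorem~\ref{thm-formula}(b), $u_1$ vanishes at some point $x_0$. Take a ball $B\ni x_0$ with $u_2<u_1$ on $\partial B$. For all small $h\in\R^3$, the translate $u_2(\cdot+h)$ solves the same equation and is still at most $u_1$ on $\partial B$. Lemma~\ref{lem-comp} gives $u_2(x_0+h)\le u_1(x_0)=0$. So $u_2$ vanishes near $x_0$, where its equation reads $4\pi n_T=\tr A$. Thus $T=T_A$.

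It follows that $T_\sharp$ is strictly increasing on $(0,M_*]$. Hence $M_\sharp(T_\sharp(M))=M$ for $M<M_*$, which gives the stated limit.

Finally, $D_\nu\Phi(x)$ is finite exactly when $\nu$ has a finite second moment, and it is then an affine function of $x$. By \eqref{eq-formula}, $u_{T,M}$ is a supremum of affine functions. It is therefore convex, and so is the set $\{u_{T,M}=0\}=\{u_{T,M}\le0\}$.
\end{proof}

\appendix
\section{Examples of traps with finite and infinite critical mass}

The first example shows that the order of growth of $\Phi$ does not decide whether $T_\infty$ is finite. The second shows that the Laplacian of $\Phi$ does not decide it either.

\begin{lemma}
Let $\Phi(x)=(|x_1|^\alpha+|x_2|^\alpha+|x_3|^\alpha)^{q/\alpha}$ with $\alpha,q\in[1,\infty)$. Then $T_\infty<\infty$ if and only if $q\le\min\{\alpha,2\}$.
\end{lemma}
\begin{proof}
The trap is convex, so by Theorem~\ref{thm-convex} we must decide whether $\Lambda_\Phi(1)<\infty$. Put $\gamma=\min\{\alpha,2\}$. For $|x|=1$ and $|h|\le1/2$, the second differences of $\Phi$ are $O(|h|^\gamma)$. By homogeneity they are $O(|x|^{q-\gamma})$ for $|x|\ge2$ and $|h|\le1$. This proves sufficiency. At $x=re_1$, the second difference with $h=e_1$ grows like $r^{q-2}$ if $q>2$, and the one with $h=e_2$ grows like $r^{q-\alpha}$ if $q>\alpha$. This proves necessity.
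\end{proof}

\begin{lemma}\label{lem-twins}
There are smooth traps $\Phi_1,\Phi_2$ with $\Delta\Phi_1=\Delta\Phi_2$ such that $T_\infty<\infty$ for $\Phi_1$ and $T_\infty=\infty$ for $\Phi_2$. Moreover, $\Lambda_{\Phi_1}(1)=\infty$.
\end{lemma}
\begin{proof}
Choose a smooth function $\xi\ge1/2$ on $\R$ with $\xi(t)=|t|$ for $|t|\ge1$. Using the principal square root, set
\[
W(x)=\operatorname{Re}\sqrt{\xi(x_1)+ix_2}+\operatorname{Re}\sqrt{\xi(x_1)+ix_3},\qquad\Phi_1=x_1^4+W .
\]
Then $W\ge c|x|^{1/2}$ with $c>0$, so $\Phi_1$ is a trap. Its second differences in the direction $e_1$ are unbounded. The function $\Delta W$ is bounded and vanishes for $|x_1|\ge1$. Since $R_T(1)\to\infty$ as $T\to\infty$, we have $\Delta W\le4\pi R_T(x_1^4)$ for large $T$. Theorem~\ref{thm-finite} gives $T_\infty<\infty$ for $\Phi_1$.

The polynomial $H=35x_1^4-30x_1^2|x|^2+3|x|^4$ is harmonic. Since $85t^2-30t+3>0$ on $\R$, we have $x_1^4+H/50\ge c|x|^4$ with $c>0$. Hence $\Phi_2=\Phi_1+H/50$ is a trap with the same Laplacian as $\Phi_1$, and Theorem~\ref{thm-exact}(a) gives $T_\infty=\infty$ for $\Phi_2$.
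\end{proof}

\end{document}
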